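\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\f{\varphi}

\title[A Myers argument for critical metrics]{A Myers argument for critical metrics \\ of the $L^{2}$--norm of the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Catino's theorem that the scalar curvature $R$ of a complete critical metric of $\int R^{2}$ is constant whenever it is positive. The proof is the same in all dimensions and uses only the second variation of length along one geodesic of the metric $(R+\eps)^{-2}g$.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}

\section{Introduction}

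Let $(M^{n},g)$ be a connected smooth Riemannian manifold without boundary, of dimension $n\geq 3$ and with scalar curvature $R$. The metric $g$ is called critical for
$$
\mathcal{S}^{2}(g) \,=\, \int_{M} R^{2}\,dV_{g}
$$
if the first variation vanishes in every compactly supported direction. This amounts to the equation (see~\cite[Proposition 4.66]{besse})
\begin{equation}\label{el}
R\,Ric - \nabla^{2}R + \Delta R\,g \,=\, \tfrac14 R^{2}\,g \,.
\end{equation}
Taking the trace and substituting it back, one finds
\begin{equation}\label{tr}
\Delta R \,=\, \tfrac{n-4}{4(n-1)}R^{2}\,,
\end{equation}
\begin{equation}\label{hess}
R\,Ric - \nabla^{2}R \,=\, \tfrac{3}{4(n-1)}R^{2}\,g\,.
\end{equation}

The compact case is immediate. If $M^{n}$ is compact and $R>0$, integration of~\eqref{tr} forces $n=4$. Then $R$ is harmonic, hence constant, and $g$ is Einstein by~\eqref{hess}. The purpose of this note is to give an elementary proof of the corresponding result for complete metrics, which is due to Catino~\cite[Theorem 1.1]{cat}.

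\begin{teo}\label{main} If $(M^{n},g)$, $n\geq 3$, is complete, critical for $\mathcal{S}^{2}$ and satisfies $R>0$, then $R$ is constant. More precisely, $M^{n}$ is compact, $n=4$ and $g$ is Einstein.
\end{teo}

A critical metric with $R\geq 0$ has either $R\equiv 0$ or $R>0$ (see the appendix). Thus one also recovers the following classification, obtained in~\cite{cat} for $n=3,4$ and contained in~\cite[Theorem 1.3]{cmm2} for $n\geq 5$.

\begin{teo}\label{nonneg} If $(M^{n},g)$, $n\geq 3$, is complete, critical for $\mathcal{S}^{2}$ and satisfies $R\geq 0$, then it is either scalar flat or a compact Einstein four--manifold with $R>0$.
\end{teo}

Catino proves Theorem~\ref{main} by a gradient estimate in the style of Yau. He applies the Bochner formula to $\log R$ and localizes the maximum principle, using the Laplacian comparison theorem for the Bakry--Emery Ricci tensor~\cite{weiwyl} and Calabi's trick at the cut locus. For $n\geq 5$, Catino, Mastrolia and Monticelli~\cite[Lemma 4.1]{cmm2} have recently shown that every complete critical metric has $R\equiv0$ or $R<0$, which gives a second proof in these dimensions. They work directly with~\eqref{tr}, whose coefficient is then positive, and again use weighted Laplacian comparison and Calabi's trick. For the case $R\geq 0$ in dimensions three and four they rely on~\cite{cat}.

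The proof below needs no Bochner formula, no comparison theorem, no maximum principle and no discussion of the cut locus. As in Myers' theorem, we show that $M^{n}$ is compact by varying one long minimizing geodesic. The geodesic is taken in a conformal metric $f^{-2}g$, whose second variation of length is governed by the tensor $f Ric-\nabla^{2}f+\Delta f\,g$. For $f=R$ this is exactly the left--hand side of~\eqref{el}, but the resulting inequality is of no use if $R$ decays fast. We therefore take $f=R+\eps$. This creates a single error term, $\eps Ric$, which is absorbed by one integration by parts.

The use of conformal geodesics in arguments of Myers type is classical; see Fischer--Colbrie~\cite{fc}, from whom we borrow the device of altering the conformal factor outside a ball, and Shen and Ye~\cite{shenye}. For critical metrics of $\mathcal{S}^{2}$ with $R<0$, it was used in~\cite{cmm1} and by Zhang~\cite{zhang} to prove that certain metrics $|R|^{2k}g$, $k>0$, are complete, as a step towards gradient estimates. The link between $f^{-2}g$ and the tensor above is well known in substatic geometry; see Brendle~\cite{brendle} and Borghini and Fogagnolo~\cite{borfog}. In particular, inequality~\eqref{index} below is an integral form of the Riccati inequality used there. What appears to be new is the choice $f=R+\eps$ and the compactness argument that it gives.

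\section{Proof of Theorem~\ref{main}}

Since the compact case was settled in the introduction, we assume that $M^{n}$ is noncompact and look for a contradiction. Balls, norms, derivatives and curvatures always refer to $g$.

Fix $p\in M^{n}$ and let $m(s)>0$ be the minimum of $R$ on the compact ball $\overline{B}_{s}(p)$. Given any $a>1$, set
$$
\eps \,=\, m(a)\,,\qquad \ell \,=\, a+1/\eps\,,
$$
and choose a bounded smooth function $f>0$ on $M^{n}$ with $f=R+\eps$ on $B_{\ell+1}(p)$. Since $f$ is bounded, the metric $f^{-2}g$ is complete, so it has a minimizing geodesic from $p$ to a point outside $B_{\ell}(p)$. We parametrize this curve by $g$--arclength $s$ and call $\gamma$ its restriction to $[0,\ell]$. Then $\gamma(s)\in\overline{B}_{s}(p)$, and so $f=R+\eps$ near $\gamma$. Let $T=\gamma'$, where a prime denotes the derivative along $\gamma$, and let $\perp$ denote the component orthogonal to $T$. The geodesic equation of $f^{-2}g$ reads
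\begin{equation}\label{geo}
T' \,=\, -f^{-1}(\nabla f)^{\perp}\,.
\end{equation}
Our test function, which vanishes at both ends of $[0,\ell]$, is
$$
\f(s) \,=\, \begin{cases} s & \hbox{on } [0,1]\,,\\ 1 & \hbox{on } [1,a]\,,\\ \eps\,(\ell-s) & \hbox{on } [a,\ell]\,.\end{cases}
$$

We first compute the second variation of length. Let $E$ be a unit normal field along $\gamma$ which is parallel in the normal bundle, that is $(E')^{\perp}=0$, and let $K$ be the sectional curvature of the plane spanned by $E$ and $T$. Put $X=\f E$ and $\gamma_{t}(s)=\exp_{\gamma(s)}(tX(s))$. For fixed $s$, the field $t\mapsto\gamma_{t}'(s)$ is a Jacobi field with initial value $T$ and initial derivative $X'$, and $(X')^{\perp}=\f'E$. Hence we have the Taylor expansions
\begin{align*}
|\gamma_{t}'| \,&=\, 1+t\,\langle X',T\rangle+\tfrac{t^{2}}{2}\big((\f')^{2}-K\f^{2}\big)+O(t^{3})\,,\\
f(\gamma_{t})/f(\gamma) \,&=\, 1+t\,f^{-1}\langle X,\nabla f\rangle+\tfrac{t^{2}}{2}\,f^{-1}\nabla^{2}f(E,E)\,\f^{2}+O(t^{3})\,.
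\end{align*}
The linear terms are equal, by~\eqref{geo} and $\langle X',T\rangle=-\langle X,T'\rangle$. Since the conformal length $\int_{0}^{\ell}|\gamma_{t}'|/f(\gamma_{t})\,ds$ is least at $t=0$, dividing the two expansions gives
$$
\int_{0}^{\ell}\big(fK+\nabla^{2}f(E,E)\big)\frac{\f^{2}}{f^{2}}\,ds \,\leq\, \int_{0}^{\ell}\frac{(\f')^{2}}{f}\,ds\,.
$$
Summing over $n-1$ orthonormal fields $E$ of this kind, we get
\begin{equation}\label{index}
\int_{0}^{\ell}\big(fRic-\nabla^{2}f+\Delta f\,g\big)(T,T)\,\frac{\f^{2}}{f^{2}}\,ds \,\leq\, (n-1)\int_{0}^{\ell}\frac{(\f')^{2}}{f}\,ds\,.
\end{equation}

Now we use that $g$ is critical. By~\eqref{el}, the tensor in~\eqref{index} equals $\frac14R^{2}g+\eps Ric$. To estimate the second summand, note that~\eqref{geo}, the identity $\nabla f=\nabla R$ and~\eqref{hess} give
$$
R'' \,=\, \nabla^{2}R(T,T)-f^{-1}|(\nabla R)^{\perp}|^{2} \,\leq\, R\,Ric(T,T)\,.
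$$
Integrating by parts and using $f'=R'$, we find
\begin{align*}
\int_{0}^{\ell}Ric(T,T)\,\frac{\f^{2}}{f^{2}}\,ds \,&\geq\, -\int_{0}^{\ell}R'\Big(\frac{\f^{2}}{Rf^{2}}\Big)'ds\\
&=\, \int_{0}^{\ell}\frac{1}{f^{2}}\bigg[\Big(\frac{\f R'}{R}-\f'\Big)^{2}+\frac{2(\f R')^{2}}{Rf}-(\f')^{2}\bigg]ds
\,\geq\, -\int_{0}^{\ell}\frac{(\f')^{2}}{f^{2}}\,ds\,.
\end{align*}
Since $\eps\leq f$ along $\gamma$, inequality~\eqref{index} therefore implies
\begin{equation}\label{key}
\frac14\int_{0}^{\ell}\frac{R^{2}\f^{2}}{(R+\eps)^{2}}\,ds \,\leq\, n\int_{0}^{\ell}\frac{(\f')^{2}}{R+\eps}\,ds\,.
\end{equation}

On $[1,a]$ we have $\f=1$ and $R\geq\eps$, so the left--hand side of~\eqref{key} is at least $(a-1)/16$. In the integral on the right, the interval $[0,1]$ contributes at most $1/m(1)$, the interval $[1,a]$ contributes nothing, and $[a,\ell]$ contributes at most $\eps(\ell-a)=1$. Thus
$$
\frac{a-1}{16} \,\leq\, n\Big(\frac{1}{m(1)}+1\Big)\,.
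$$
The right--hand side does not depend on $a$, and $a>1$ was arbitrary. This contradiction proves Theorem~\ref{main}. \qed

\section{Appendix}

Theorem~\ref{nonneg} follows from Theorem~\ref{main} and the next observation. The argument is the usual one for static potentials, and it appears for critical metrics of $\mathcal{S}^{2}$ in~\cite[Lemma 2.1]{cmm2}.

\begin{prop} If $(M^{n},g)$ is complete, critical for $\mathcal{S}^{2}$ and satisfies $R\geq0$, then either $R\equiv0$ or $R>0$ everywhere.
\end{prop}

\begin{proof} Suppose that $R(p)=0$. Then $p$ is a minimum point of $R$, so $\nabla R(p)=0$. By~\eqref{hess}, along any unit speed geodesic $\sigma$ of $g$ issuing from $p$, the function $y=R\circ\sigma$ solves
$$
y'' \,=\, Ric(\sigma',\sigma')\,y-\tfrac{3}{4(n-1)}\,y^{2}\,,\qquad y(0)=y'(0)=0\,.
$$
By uniqueness, $y\equiv0$. Since these geodesics cover $M^{n}$, we conclude that $R\equiv0$.
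\end{proof}

\begin{thebibliography}{99}

\bibitem{besse} A.~L. Besse, \emph{Einstein manifolds}, Springer--Verlag, Berlin, 1987.

\bibitem{borfog} S.~Borghini and M.~Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{brendle} S.~Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem{cat} G.~Catino, \emph{Critical metrics of the $L^{2}$--norm of the scalar curvature}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3981--3986.

\bibitem{cmm1} G.~Catino, P.~Mastrolia and D.~D. Monticelli, \emph{Uniqueness of critical metrics for a quadratic curvature functional}, J. Math. Pures Appl. \textbf{211} (2026), 103883.

\bibitem{cmm2} G.~Catino, P.~Mastrolia and D.~D. Monticelli, \emph{Complete critical metrics for the quadratic scalar curvature functional: examples and rigidity}, arXiv:2611.16712.

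\bibitem{fc} D.~Fischer--Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{shenye} Y.~Shen and R.~Ye, \emph{On the geometry and topology of manifolds of positive bi--Ricci curvature}, arXiv:dg-ga/9708014.

\bibitem{weiwyl} G.~Wei and W.~Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{zhang} H.~Zhang, \emph{Scalar--flatness for critical metrics of the $L^{2}$--scalar curvature functional in dimensions $5\leq n\leq 9$}, arXiv:2606.28897.

\end{thebibliography}

\end{document}
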